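\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{The optimal order of generating-function schemes for Riesz derivatives
without smoothness of the solution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ding and Li obtained an unconditionally stable scheme of order
$\mathcal O(\tau^2+h^2)$ for the Riesz fractional advection diffusion equation
of order $1<\alpha<2$. Their proof needs the zero extension of the solution to
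be smooth, whereas solutions typically vanish like the power $\alpha/2$ of the
distance to the boundary. We remove this hypothesis by changing the generating
function to $(1-z)^\alpha\big((1+z)/2\big)^{2-\alpha}$. The resulting scheme
uses a uniform grid and Toeplitz matrices without correction terms, and it is
unconditionally stable. For all sufficiently smooth data, with no compatibility
conditions, its error at positive times is $\mathcal O(\tau^2+h^2)$ pointwise in
the interior, and in $L^2$ on the whole interval after an explicit
reconstruction. We also prove that the spatial order two is optimal: no Toeplitz
scheme has error $o(h^2)$ for all smooth compactly supported sources, even in
the interior.
\end{abstract}

\section{Introduction}

In models of transport with long jumps, the second derivative is replaced by the
Riesz derivative of order $1<\alpha<2$. On an interval $(0,L)$ it is
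\[
\frac{\partial^\alpha u}{\partial|x|^\alpha}
=C_\alpha\big({}_{RL}D^\alpha_{0,x}+{}_{RL}D^\alpha_{x,L}\big)u,\qquad
C_\alpha=-\frac1{2\cos(\pi\alpha/2)},
\]
where ${}_{RL}D^\alpha_{0,x}$ and ${}_{RL}D^\alpha_{x,L}$ are the left and right
Riemann--Liouville derivatives. Equivalently, one extends $u$ by zero and
applies the Fourier multiplier $-|\xi|^\alpha$. We consider the problem
\begin{equation}\label{pde}
u_t+Ku_x=K_\alpha\frac{\partial^\alpha u}{\partial|x|^\alpha}+f
\ \text{ in }(0,L)\times(0,T],\qquad u(0,t)=u(L,t)=0,\qquad u(\cdot,0)=u^0,
\end{equation}
with $K\in\R$ and $K_\alpha>0$.

Many difference formulas for the left derivative have the form
\begin{equation}\label{formula}
h^{-\alpha}\sum_{\ell\ge0}\kappa_\ell\,u\big(x-(\ell-1)h\big)
\end{equation}
and are described by the generating function $\sum\kappa_\ell z^\ell$. They lead
to Toeplitz matrices, which is their main practical attraction. The function
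$(1-z)^\alpha$ gives the first-order shifted Gr\"unwald formula \cite{MT}.
Weighted combinations of shifts give order two \cite{TZD} and order four
\cite{CD}. Symmetric alternatives are the fractional centered difference
\cite{CeD} and formulas of order up to eight \cite{WW}. Ding and Li \cite{DL}
modified Lubich's generating functions \cite{Lu} to
\[
\Big(\frac{3\alpha-2}{2\alpha}-\frac{2(\alpha-1)}{\alpha}z
+\frac{\alpha-2}{2\alpha}z^2\Big)^\alpha
\]
and to analogues of every order $p$; see \cite{LYLZ} for a general theory of
shifted formulas. For $p=2$ they proved that the Crank--Nicolson scheme for
\eqref{pde} is unconditionally stable and has $L^2$ error
$\mathcal O(\tau^2+h^2)$.

That proof rests on a truncation estimate which requires the zero extension of
$u$ to lie in $C^4(\R)$. The other high-order formulas above need similar
assumptions. Smooth data do not provide this. For example, if $K=0$, $f=0$ and
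$0\le u^0\not\equiv0$, then $u(x,t)$ is comparable to $\min(x,L-x)^{\alpha/2}$
for each $t>0$ \cite{CKS}. The resulting loss of order is documented in
\cite{HC,HO}. The remedies known to us go outside the class of Toeplitz schemes.
Hao and Cao \cite{HC} correct the computed solution by a known singular function,
assuming that the remainder is smooth. Chen, Han, Shi and Yu \cite{CHSY} obtain
second order on graded meshes, and weighted spectral methods are analysed in
\cite{HLZ}.

In this paper we determine the best order that a Toeplitz scheme can have when
only the data are assumed smooth. It is exactly two, for every $\alpha\in(1,2)$
and every $K$.
\begin{itemize}
\item With a new generating function in \eqref{formula} and a three-point
average on the time derivative, the scheme is unconditionally stable and
converges with order $\mathcal O(\tau^2+h^2)$ at positive times. Nothing is
assumed about the solution (Theorems \ref{stab} and \ref{main}).
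\item No Toeplitz scheme does better, whatever its formal order
(Theorem \ref{barrier}). In particular, the formulas of order $p\ge3$ in
\cite{DL} cannot give convergence of order above two for general smooth data.
\end{itemize}
The first result comes from an exact identity: the new scheme is the Galerkin
method for the same bilinear form, with the factor $e^{-Ls}$ that encodes the
interval replaced by a rational approximation. The boundary singularity is
therefore reproduced, and no truncation error has to be estimated near the
boundary.

Several ingredients are classical. Our generating function is Lubich's
fractional trapezoidal function \cite{Lu} multiplied by $(1+z)^2/4$, and the
averaging is that of Keller's box scheme \cite{Ke}. The correspondence between
Toeplitz and Wiener--Hopf operators through Laguerre functions is described in
\cite{BS,Ya}. Reducing a finite section to Hankel operators, and comparing an
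exponential with a power of a Blaschke factor, are techniques from the theory of
Wiener--Hopf determinants \cite{BW,BE}. The implicit Euler starting steps are due
to Rannacher \cite{Ra}. The lower bound uses the displacement rank of Kailath,
Kung and Morf \cite{KKM}.

Section 2 introduces the formula and its Galerkin form. Section 3 treats
solvability, stability and convergence. Section 4 proves the order barrier, and
Section 5 gives an exactly solvable example. Concluding remarks are in Section 6,
and two auxiliary estimates are proved in Appendix A.

\section{A new numerical differential formula for Riesz derivatives}

Throughout, $C$ and $c$ are positive constants independent of $h$, $\tau$ and the
data. We write $\hat v(s)=\int_\R e^{-sx}v(x)\,\dd x$ with $s=\ii\xi$. The symbols
$(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(\R)$ or to
$L^2(\ii\R,\dd\xi/2\pi)$, and $\|\cdot\|_{\alpha/2}$ is the norm of
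$H^{\alpha/2}(\R)$. The Hardy spaces of the right half-plane are $\cH^2$ and
$\cH^\infty$.

Define
\begin{equation}\label{W}
W(z)=(1-z)^\alpha\Big(\frac{1+z}2\Big)^{2-\alpha}=\sum_{\ell\ge0}\kappa_\ell z^\ell .
\end{equation}
The coefficients are absolutely summable. From $(1-z^2)W'=2(1-\alpha-z)W$ we get
\[
\kappa_{-1}=0,\qquad\kappa_0=2^{\alpha-2},\qquad
(\ell+1)\kappa_{\ell+1}=2(1-\alpha)\kappa_\ell+(\ell-3)\kappa_{\ell-1}\quad(\ell\ge0).
\]

\begin{theorem}\label{cons}
If $\int(1+|\xi|)^{\alpha+2}|\hat u(\ii\xi)|\,\dd\xi<\infty$, then
\eqref{formula} with the weights \eqref{W} equals
${}_{RL}D^\alpha_{-\infty,x}u(x)+\mathcal O(h^2)$, uniformly in $x$. The
reflected formula approximates the right derivative in the same way.
\end{theorem}

\begin{proof}
The symbol of \eqref{formula} is $s^\alpha\phi(sh)$, where
$\phi(\zeta)=e^\zeta\zeta^{-\alpha}W(e^{-\zeta})$. This function is bounded on
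$\ii\R$, and near $0$ it equals
$\big(\sinh(\zeta/2)/(\zeta/2)\big)^\alpha\cosh^{2-\alpha}(\zeta/2)$. Hence
$|\phi(sh)-1|\le Ch^2|s|^2$, and Fourier inversion gives the result.
\end{proof}

Let $M\ge2$, $h=L/M$, $x_j=jh$ and $y_j=(j+\frac12)h$. A \emph{grid function} is a
sequence $U$ with $U_j=0$ unless $1\le j\le M-1$. Put
\begin{gather*}
U_{j+\frac12}=\frac{U_j+U_{j+1}}2,\qquad
\cM U_j=\frac{U_{j-1}+2U_j+U_{j+1}}4,\qquad
\delta_{\bar x}U_j=\frac{U_{j+1}-U_{j-1}}{2h},\\
\delta_x^\alpha U_j=C_\alpha h^{-\alpha}\sum_{\ell\ge0}\kappa_\ell
\big(U_{j-\ell+1}+U_{j+\ell-1}\big).
\end{gather*}
To express these operators in Galerkin form, set
\[
z=z(s)=\frac{1-sh/2}{1+sh/2},\qquad E_j(s)=\frac{z^j}{1+sh/2},\qquad
\Theta_0(s)=e^{-Ls},\qquad\Theta_h(s)=z^M .
\]
The functions $\sqrt h\,E_j$, $j\in\mathbb Z$, are an orthonormal basis of
$L^2(\ii\R)$. Those with $j\ge0$ span $\cH^2$, and $E_j(-s)=E_{-1-j}(s)$. For
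$j\ge0$, $E_j$ is the transform of
\[
e_j(x)=(-1)^j\frac2h\,e^{-2x/h}\,\mathrm L_j(4x/h)\,\mathbf 1_{x>0},
\]
where $\mathrm L_j$ is the Laguerre polynomial. With
$\Lambda_jv=\int_0^\infty ve_j\,\dd x$, every $v\in L^2(0,\infty)$ satisfies
\begin{equation}\label{parseval}
v=h\sum_{j\ge0}(\Lambda_jv)\,e_j,\qquad\|v\|^2=h\sum_{j\ge0}|\Lambda_jv|^2 .
\end{equation}
For $\Theta\in\{\Theta_0,\Theta_h\}$ define
\begin{gather*}
X(\Theta)=\big\{v\in H^{\alpha/2}(\R):\ \hat v\in\cH^2,\
\Theta\,\hat v(-\cdot)\in\cH^2\big\},\\
a(v,w)=\frac1{2\pi}\int_\R\big(K_\alpha|\xi|^\alpha+\ii K\xi\big)\,
\hat v\,\overline{\hat w}\,\dd\xi .
\end{gather*}
The space $X=X(\Theta_0)$ consists of the functions in $H^{\alpha/2}(\R)$
supported in $[0,L]$. We write $X_h=X(\Theta_h)$.

\begin{lemma}\label{galerkin}
The map $U\mapsto u_h=h\sum_{j=0}^{M-1}U_{j+\frac12}e_j$ is a bijection from the
grid functions onto $X_h$. If $U,V$ correspond to $u_h,v_h$, then
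\begin{equation}\label{forms}
(u_h,v_h)=h\sum_j(\cM U_j)\overline{V_j},\qquad
a(u_h,v_h)=h\sum_j\big(K\delta_{\bar x}U_j-K_\alpha\delta_x^\alpha U_j\big)\overline{V_j},
\end{equation}
and $|U_j|\le C\|u_h\|_{\alpha/2}$. On both $X$ and $X_h$,
\begin{equation}\label{coercive}
\Re a(v,v)\ge c\|v\|_{\alpha/2}^2,\qquad|a(v,w)|\le C\|v\|_{\alpha/2}\|w\|_{\alpha/2}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\Theta_h(s)E_j(-s)=E_{M-1-j}(s)$, the two Hardy space conditions say that
$v=h\sum_{j=0}^{M-1}c_je_j$. As $1/2<\alpha/2<1$, such a function is in
$H^{\alpha/2}(\R)$ exactly when it has no jump at $0$, that is, when
$\sum(-1)^jc_j=0$. This means $c_j=U_{j+\frac12}$ for a unique grid function $U$.
In that case
\[
\hat u_h(s)=\frac{h\sum_jU_jz^j}{1-s^2h^2/4}.
\]
Substitute $\xi=\frac2h\tan\frac\theta2$. Then $z=e^{-\ii\theta}$,
$1-s^2h^2/4=\cos^{-2}\frac\theta2$ and
$h\,\dd\xi=\cos^{-2}\frac\theta2\,\dd\theta$. For a multiplier $m(s)$ we obtain
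\[
\frac1{2\pi}\int_\R m\,\hat u_h\overline{\hat v_h}\,\dd\xi
=\frac h{2\pi}\int_{-\pi}^\pi m\cos^2\tfrac\theta2\,
\Big(\sum U_jz^j\Big)\overline{\Big(\sum V_jz^j\Big)}\,\dd\theta .
\]
Now \eqref{forms} follows from $-|\xi|^\alpha=C_\alpha(s^\alpha+(-s)^\alpha)$ and
\[
\cos^2\tfrac\theta2=\frac{z+2+z^{-1}}4,\qquad
s\cos^2\tfrac\theta2=\frac{z^{-1}-z}{2h},\qquad
s^\alpha\cos^2\tfrac\theta2=\frac{W(z)}{h^\alpha z}.
\]
The same substitution gives $U_j=\frac1{2\pi}\int\hat u_hz^{-j}\dd\xi$. Hence
$|U_j|\le C\|u_h\|_{\alpha/2}$, because $\alpha>1$.

For $v$ in $X$ or $X_h$, the Cauchy--Schwarz inequality gives
$|\hat v|\le\sqrt L\|v\|$ on $\ii\R$. So the frequencies $|\xi|\le\pi/(2L)$ carry
at most half of $\|v\|^2$. This proves the first bound in \eqref{coercive}. The
second is clear.
\end{proof}

Let $A$ be the operator in $L^2(0,L)$ associated with $a$ on $X$, and $A_h$ the
operator associated with $a$ on $X_h$. The solution of \eqref{pde} is the weak
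solution $u(t)=e^{-tA}u^0+\int_0^te^{-(t-t')A}f(t')\,\dd t'$.

For $q\in H^2(0,L)$ define $P_hq\in X_h$ by
$(P_hq,v_h)=h\sum_jq(x_j)\overline{V_j}$. Then
\begin{equation}\label{load}
\|P_hq\|\le C\|q\|_{H^2(0,L)} .
\end{equation}
Indeed, let $c_0=q(0)$ and $c_j=2q(x_j)-c_{j-1}$. By induction
$|c_j-q(x_j)|\le\int_0^{x_j}|q'|$, and
$(P_hq,v_h)=h\sum_{j=0}^{M-1}c_j\overline{V_{j+\frac12}}$.

\section{Application to the advection diffusion equation}

Let $\tau=T/N$, $t_k=k\tau$, $f_j^k=f(x_j,t_k)$, and write
$w^{k+\vartheta}=\vartheta w^{k+1}+(1-\vartheta)w^k$. Take $\vartheta_k=1$ for
$k\le3$ and $\vartheta_k=\frac12$ for $k\ge4$. The scheme for the grid functions
$U^k$ is
\begin{equation}\label{scheme}
\cM\frac{U_j^{k+1}-U_j^k}\tau+K\delta_{\bar x}U_j^{k+\vartheta_k}
=K_\alpha\delta_x^\alpha U_j^{k+\vartheta_k}+f_j^{k+\vartheta_k},\qquad
\cM U_j^0=u^0(x_j),
\end{equation}
for $1\le j\le M-1$. Each step is one Toeplitz system. By Lemma \ref{galerkin},
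\eqref{scheme} is equivalent to
\begin{equation}\label{opscheme}
u_h^{k+1}-u_h^k+\tau A_hu_h^{k+\vartheta_k}=\tau P_hf^{k+\vartheta_k},\qquad
u_h^0=P_hu^0 .
\end{equation}

\begin{theorem}\label{stab}
For all $\tau$ and $h$, the scheme \eqref{scheme} has a unique solution, and
\[
h\sum_j|U^k_{j+\frac12}|^2\le h\sum_j|U^0_{j+\frac12}|^2
+C\tau\sum_{n<k}\max_j|f_j^{n+\vartheta_n}|^2 .
\]
The same holds for any grid function $U^0$ and any $\vartheta_n\in[\frac12,1]$.
\end{theorem}

\begin{proof}
By \eqref{coercive}, $I+\vartheta\tau A_h$ is invertible. Test \eqref{opscheme}
with $w=u_h^{k+\vartheta_k}$. Since $\vartheta_k\ge\frac12$, Lemma \ref{galerkin}
gives
\[
\tfrac12\big(\|u_h^{k+1}\|^2-\|u_h^k\|^2\big)+c\tau\|w\|_{\alpha/2}^2
\le C\tau\max_j|f_j^{k+\vartheta_k}|\,\|w\|_{\alpha/2}.
\]
Apply Young's inequality, sum over the steps and use \eqref{parseval}.
\end{proof}

\begin{remark}
For solutions as smooth as in \cite{DL}, take all $\vartheta_k=\frac12$ and
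$U_j^0=u^0(x_j)$. Theorems \ref{cons} and \ref{stab} then give the error
$\mathcal O(\tau^2+h^2)$ for the midpoint values in the discrete $L^2$ norm,
uniformly in time.
\end{remark}

To recover the solution up to the boundary, fix a smooth function $\chi$ with
$0\le\chi\le1$, $\chi=1$ on $(-\infty,L/3]$ and $\chi(x)+\chi(L-x)=1$. Define
\[
\cR_hU(x)=h\sum_{j=0}^{M-1}\chi(y_j)
\Big[U_{j+\frac12}\,e_j(x)+U_{M-j-\frac12}\,e_j(L-x)\Big].
\]
This map does not depend on the equation or the data, and it is applied only when
output is wanted. By \eqref{parseval}, $\|\cR_hU\|_{L^2(0,L)}\le2\|u_h\|$. Let
$d_j=\min(y_j,L-y_j)$.

\begin{theorem}\label{main}
Let $1<\alpha<2$, $K\in\R$, $K_\alpha>0$, $u^0\in H^2(0,L)$ and
$f\in C^4([0,T];H^2(0,L))$. Let $\mathcal N$ be the sum of the norms of $u^0$ and
$f$ in these spaces. Then, for all $\tau$ and $h$, $1\le k\le N$ and
$0\le j\le M-1$,
\begin{align}
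\big|u(y_j,t_k)-U^k_{j+\frac12}\big|
&\le C\mathcal N\,t_k^{-3}\big(\tau^2+h^2d_j^{\alpha/2-2}\big),\label{pointwise}\\
\|u(\cdot,t_k)-\cR_hU^k\|_{L^2(0,L)}
&\le C\mathcal N\,t_k^{-3}\big(\tau^2+h^2\big).\label{global}
\end{align}
The constant depends only on $\alpha,K,K_\alpha,L,T$ and $\chi$.
\end{theorem}

No boundary condition is imposed on $u^0$ or $f$. The proof compares the
resolvents of $A$ and $A_h$, and we begin with some preliminary results.

\begin{lemma}\label{cayley}
Fix $\theta_0<\pi/2$. Let $|\arg\zeta|\le\theta_0$, $r=|\zeta|$ and $n\ge0$. If
$hr\le1$, then
\[
|z(\zeta)^n-e^{-x_n\zeta}|\le Ch^2r^2e^{-cx_nr},\qquad
|E_n(\zeta)-e^{-y_n\zeta}|\le Ch^2r^2e^{-cy_nr}.
\]
If $hr>1$, then
\[
|z(\zeta)^n|\le e^{-cx_n/(h^2r)},\qquad|E_n(\zeta)|\le C(hr)^{-1}e^{-cy_n/(h^2r)}.
\]
In particular, both differences are at most $Ch^2r^2$ for all $r$.
\end{lemma}

\begin{proof}
We have $|z|^2=1-2h\Re\zeta/|1+h\zeta/2|^2$, so $|z|\le\exp(-c\min\{hr,1/(hr)\})$.
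For $hr\le1$ we also have $z-e^{-h\zeta}=\mathcal O(h^3r^3)$. Hence
\[
|z^n-e^{-x_n\zeta}|\le Cnh^3r^3e^{-c(n-1)hr},
\]
and the factor $nhr$ is absorbed by decreasing $c$. For $E_n$, use
$(1+h\zeta/2)^{-1}=e^{-h\zeta/2}+\mathcal O(h^2r^2)$ if $hr\le1$, and
$|1+h\zeta/2|\ge hr/2$ otherwise.
\end{proof}

Let $\Sigma=\{\omega+\varrho e^{\ii\varphi}:\varrho\ge0,\ |\varphi|\le3\pi/4\}$,
where $\omega$ is a large fixed constant. For
$\lambda=\omega+\varrho e^{\ii\varphi}\in\Sigma$ put
\[
\mu=|\lambda|^{1/\alpha}\ge1,\qquad G(s)=\lambda+Ks+K_\alpha(-s^2)^{\alpha/2}.
\]
In the double sector $|\Re s|\le|s|\sin(\pi/32)$ we have
\begin{equation}\label{sector}
\Re\big(e^{-\ii\varphi/2}G(s)\big)\ge c(\mu+|s|)^\alpha,\qquad
|G(s)|\le C(\mu+|s|)^\alpha .
\end{equation}
Indeed, after multiplication by $e^{-\ii\varphi/2}$, each of $\omega$,
$\varrho e^{\ii\varphi}$ and $(-s^2)^{\alpha/2}$ has argument at most $7\pi/16$ in
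modulus. The term $|Ks|\le|K|\mu^{1-\alpha}(\mu+|s|)^\alpha$ is absorbed when
$\omega$ is large. All constants below are independent of $\lambda\in\Sigma$.

\begin{lemma}\label{factor}
On $\ii\R$ we have $G(s)=g_1(s)g_2(-s)$, where $g_1,g_2$ are analytic in
$\Re s>0$, continuous in $\Re s\ge0$, and satisfy
$c(\mu+|s|)^{\alpha/2}\le|g_i(s)|\le C(\mu+|s|)^{\alpha/2}$ there.
\end{lemma}

\begin{proof}
By \eqref{sector}, the function
\[
m(\xi)=\log\frac{G(\ii\mu\xi)}{K_\alpha\mu^\alpha(1+\xi^2)^{\alpha/2}}
\]
has a continuous branch vanishing at both $\pm\infty$. It satisfies
$|m|\le C(1+|\xi|)^{1-\alpha}$ and $|m'|\le C(1+|\xi|)^{-\alpha}$. Transferred to
the unit circle by the Cayley transform, $m$ is therefore bounded in the H\"older
class $C^{\alpha-1}$. The Riesz projection is bounded on this class
(Plemelj--Privalov). So $m(s/(\ii\mu))=m_1(s)+m_2(-s)$, with $m_i$ uniformly
bounded in $\cH^\infty$ and continuous up to $\ii\R$. Take
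$g_i=K_\alpha^{1/2}(\mu+s)^{\alpha/2}e^{m_i}$.
\end{proof}

Let $\gamma$ be the contour formed by the rays
$\arg\zeta=\pm(\pi/2-\pi/32)$, oriented upwards. By \emph{the wedges} we mean the
two regions between $\ii\R$ and $\gamma$. We always write $r=|\zeta|$, and
integrals of nonnegative functions over $\gamma$ are taken with respect to arc
length.

Put $\beta_i(s)=1/g_i(-s)$. The identities $\beta_1=g_2/G(-\cdot)$ and
$\beta_2=g_1/G$ continue these functions analytically to the wedges, where
\begin{equation}\label{beta}
|\beta_i(\zeta)|\le C(1+r)^{-\alpha/2},\qquad|g_1\beta_2|+|g_2\beta_1|\le C .
\end{equation}
For $Y\in L^2(\ii\R)$ and $\Re s>0$ let
\[
\cC Y(s)=\frac1{2\pi\ii}\int_{\ii\R}\frac{Y(\zeta)}{\zeta+s}\,\dd\zeta .
\]
If $Y=Y_1+Y_2(-\cdot)$ with $Y_1,Y_2\in\cH^2$, then $\cC Y=Y_2$.

We use three standard facts.
\begin{enumerate}
\item[(a)] For $Y\in\cH^2$ we have $\|Y\|_{L^2(\gamma)}\le C\|Y\|$. This follows
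from Cauchy's formula and Hilbert's inequality.
\item[(b)] Suppose an integrand is the product of an $\cH^2$ function and a
function that is analytic in the wedges, continuous on their closure and
$\mathcal O((1+r)^{-\alpha/2})$. Then its integrals over $\ii\R$ and $\gamma$ are
equal. This is clear for rational $\cH^2$ functions and extends by density and (a).
\item[(c)] For $\zeta\in\gamma$ and $\Re s\ge0$ we have $|\zeta+s|\ge c(r+|s|)$.
So, when the integral defining $\cC Y$ can be moved to $\gamma$,
\begin{equation}\label{carleman}
|\cC Y(s)|\le C\int_\gamma\frac{|Y(\zeta)|}{r+|s|},\qquad
\|\cC Y\|\le C\|Y\|_{L^2(\gamma)} .
\end{equation}
\end{enumerate}
On pairs $\psi=(\psi_1,\psi_2)\in\cH^2\times\cH^2$ define
\[
H_\Theta\psi=\big(\cC[\Theta g_1\beta_2\psi_2],\ \cC[\Theta g_2\beta_1\psi_1]\big).
\]

\begin{lemma}\label{repr}
Let $\Theta=\Theta_0$, or let $\Theta=\Theta_h$ and $\mu h\le1$. Then
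$I+H_\Theta$ is invertible and $\|(I+H_\Theta)^{-1}\|\le C$. For
$F\in L^2(\ii\R)$, the solution $v\in X(\Theta)$ of
\[
\lambda(v,w)+a(v,w)=(F,\hat w)\quad\text{for all }w\in X(\Theta)
\]
is given by
\begin{equation}\label{vhat}
\hat v(s)=\frac{F(s)}{G(s)}+(\beta_1\psi_1)(-s)+\Theta(s)(\beta_2\psi_2)(s),
\end{equation}
where $(I+H_\Theta)\psi=-b$ and
$b=\big(\cC[\beta_2F],\ \cC[\beta_1\Theta F(-\cdot)]\big)$.
\end{lemma}

\begin{proof}
On $\ii\R$ we have $\Theta(-s)=\overline{\Theta(s)}=1/\Theta(s)$. Put
\[
\Pi\psi(s)=(g_2\psi_1)(-s)+\Theta(s)(g_1\psi_2)(s),\qquad Y=\Pi\psi/G .
\]
Then $Y$ is the sum of the last two terms in \eqref{vhat}, and
\begin{equation}\label{IH}
(I+H_\Theta)\psi=\big(\cC[g_1Y],\ \cC[g_2\Theta Y(-\cdot)]\big).
\end{equation}
Let $g_i^*(s)=\overline{g_i(\bar s)}$ and
$J\psi=(g_2\psi_1/g_1^*,\ g_1\psi_2/g_2^*)$. By Lemma \ref{factor}, $J$ and
$J^{-1}$ are uniformly bounded on $\cH^2\times\cH^2$. For $Z\in L^2(\ii\R)$ and
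$Z_1\in\cH^2$ we have $(\cC Z,Z_1)=(Z,Z_1(-\cdot))$. Also
$g_i^*(-s)=\overline{g_i(s)}$ on $\ii\R$. Hence \eqref{IH} gives
\[
\big((I+H_\Theta)\psi,J\psi\big)=\frac1{2\pi}\int_\R\frac{|\Pi\psi|^2}G\,\dd\xi .
\]
Set $p_1=(\mu+s)^{-\alpha/2}g_2\psi_1$, $p_2=(\mu+s)^{-\alpha/2}g_1\psi_2$ and
$B=(\mu-s)/(\mu+s)$. By \eqref{sector}, the last integral has modulus at least
\begin{equation}\label{angle}
c\,\big\|p_1(-\cdot)+\Theta B^{-\alpha/2}p_2\big\|^2 .
\end{equation}

On $\ii\R$, the argument of $B^{1-\alpha/2}$ has modulus at most
$\varphi_0=\pi(1-\alpha/2)<\pi/2$. Thus
$|B^{1-\alpha/2}-\cos\varphi_0|\le\sin\varphi_0$. For both choices of $\Theta$ we
have $|\Theta(\mu)|\le e^{-\mu L}$. The function
$\Phi=\cos\varphi_0\,(\Theta-\Theta(\mu))/B$ lies in $\cH^\infty$, and
\[
|\Theta B^{-\alpha/2}-\Phi|\le\sin\varphi_0+e^{-\mu L}
\le\frac{1+\sin\varphi_0}2=:q_0<1
\]
when $\omega$ is large. Since $\Phi p_2$ is orthogonal to $p_1(-\cdot)$, we get
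$|(\Theta B^{-\alpha/2}p_2,p_1(-\cdot))|\le q_0\|p_1\|\|p_2\|$. So \eqref{angle}
is at least $c\|\psi\|^2$, and the Lax--Milgram lemma gives the first assertion.

Now define $v$ by \eqref{vhat}. By \eqref{IH}, the equation for $\psi$ says that
$\cC[g_1\hat v]=\cC[g_2\Theta\hat v(-\cdot)]=0$. Both bracketed functions thus lie
in $\cH^2$, and so $v\in X(\Theta)$. Finally, $G\hat v-F=\Pi\psi$. For
$w\in X(\Theta)$, each of the two terms of $\Pi\psi\,\overline{\hat w}$ is a
product of two Hardy class functions of the same half-plane, and has integral
zero. Hence $v$ solves the variational problem, whose solution is unique by
\eqref{sector}.
\end{proof}

\begin{lemma}\label{resolvent}
Let $\lambda\in\Sigma$, $\|q\|_{H^2(0,L)}\le1$, $v=(\lambda+A)^{-1}q$ and
$v_h=(\lambda+A_h)^{-1}P_hq$. Let $V$ be the grid function of $v_h$. Then
\[
|v(y_j)-V_{j+\frac12}|\le C|\lambda|^2h^2d_j^{\alpha/2-2},\qquad
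\|v-\cR_hV\|_{L^2(0,L)}\le C|\lambda|^2h^2 .
\]
Moreover, $\|v\|_{H^3(I)}\le C_I$ for every compact interval $I\subset(0,L)$.
\end{lemma}

\begin{proof}
By \eqref{sector} and \eqref{load}, $\|v\|_{\alpha/2}+\|v_h\|_{\alpha/2}\le C$. If
$\mu h>1$, then $|\lambda|^2h^2>1$ and the two error bounds follow at once. So
assume $\mu h\le1$. We prove the bounds without the factor $|\lambda|^2$.

\emph{Step 1: the data.} Extend $q$ by $q(0)e^x$ for $x<0$ and by $q(L)e^{L-x}$
for $x>L$. Then $q=\frac12e^{-|\cdot|}*\nu$, where
\[
\nu=(q-q'')\mathbf 1_{(0,L)}\,\dd x+(q(0)-q'(0))\delta_0+(q(L)+q'(L))\delta_L .
\]
So $v$ is given by Lemma \ref{repr} with $F=\hat\nu/(1-s^2)$. Let $\nu_n$ be the
integral against $\nu$ of the piecewise linear hat function at $x_n$,
$0\le n\le M$. Then $\sum|\nu_n|\le C$. By the error bound for linear
interpolation, if $\phi$ is continuous and is smooth on each cell, then
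\begin{equation}\label{interp}
\Big|\int\phi\,\dd\nu-\sum_n\nu_n\phi(x_n)\Big|\le Ch^2\sup_{\text{cells}}|\phi''| .
\end{equation}
Put $F_h=\sum_n\nu_nz^n/(1-s^2)$. If $w_h\in X_h$ has grid function $Z$, then
$(F_h,\hat w_h)=h\sum_j\tilde q_j\overline{Z_j}$, where partial fractions and
residues give
\[
\tilde q_j=\frac1{2\pi}\int_\R\frac{F_hz^{-j}}{1-s^2h^2/4}\,\dd\xi
=\frac1{1-h^2/4}\Big(\frac12\sum_n\nu_nz(1)^{|n-j|}-\frac h4\nu_j\Big).
\]
By Lemma \ref{cayley} and \eqref{interp}, $h\sum_j|\tilde q_j-q(x_j)|\le Ch^2$.
Replacing the load $P_hq$ by $F_h$ therefore changes $v_h$ by $\mathcal O(h^2)$ in
$H^{\alpha/2}$, by Lemma \ref{galerkin} and \eqref{sector}. This affects neither
estimate, so we make the replacement.

Let $(\psi,b,H)$ and $(\psi^h,b^h,H^h)$ be the objects of Lemma \ref{repr} for
$(\Theta_0,F)$ and $(\Theta_h,F_h)$. Note that
\[
(1-\zeta^2)\Theta_0F(-\zeta)=\int e^{-\zeta(L-y)}\dd\nu(y),\qquad
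(1-\zeta^2)\Theta_hF_h(-\zeta)=\sum_n\nu_nz^{M-n}.
\]
Thus all the integrals in $b$ and $b^h$ can be moved to $\gamma$. By
Lemma \ref{cayley}, \eqref{interp} and \eqref{beta}, each component of $b^h-b$ is
$\cC Y$ with $|Y|\le Ch^2r^2(1+r)^{-2-\alpha/2}$ on $\gamma$. Hence
\eqref{carleman} gives
\begin{equation}\label{db}
\|b^h-b\|+\sup_{\Re s>0}|b^h-b|\le Ch^2 .
\end{equation}

\emph{Step 2: comparison of $\psi^h$ and $\psi$.} We have $\|\psi\|\le C\|b\|\le C$.
In $\psi=-b-H\psi$, the functions to which $\cC$ is applied are bounded in
$L^1(\gamma)$, because $\Theta_0\in L^2(\gamma)$. So \eqref{carleman} yields
\begin{equation}\label{decay}
|\psi(s)|\le C/|s|\qquad(\Re s>0).
\end{equation}
Let $\varepsilon=|\Theta_h-\Theta_0|\le2$. By Lemma \ref{cayley},
$\varepsilon\le Ch^2r^2e^{-cr}+e^{-c/(h^2r)}$ on $\gamma$. Therefore
\begin{equation}\label{eps}
\int_\gamma\frac{\varepsilon+\varepsilon^2}{r^2}\le Ch^2 .
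\end{equation}
The difference $\Delta=\psi^h-\psi$ satisfies
$(I+H^h)\Delta=b-b^h-(H^h-H)\psi$. From Lemma \ref{repr} and
\eqref{db}--\eqref{eps} we get
\[
\|\Delta\|\le Ch^2+C\|\varepsilon/r\|_{L^2(\gamma)}\le Ch .
\]
To improve this, write the same equation as
\[
(I+H)\Delta=\rho,\qquad\rho:=b-b^h-(H^h-H)(\psi+\Delta).
\]
The first bound in \eqref{carleman} gives, for $\Re s>0$,
\[
|\rho(s)|\le Ch^2+C\int_\gamma\frac\varepsilon{r^2}
+C\|\varepsilon/r\|_{L^2(\gamma)}\|\Delta\|\le Ch^2 .
\]
Since $(I+H)(\Delta-\rho)=-H\rho$ and
$\|H\rho\|\le C\|\Theta_0\rho\|_{L^2(\gamma)}\le Ch^2$, we conclude that
\begin{equation}\label{split}
\Delta=\rho+(\Delta-\rho),\qquad\sup|\rho|\le Ch^2,\qquad\|\Delta-\rho\|\le Ch^2 .
\end{equation}

\emph{Step 3: the midpoint values.} Let $w_0$ be the inverse transform of $F/G$.
For $x>0$ put
\[
w_i(x)=\frac1{2\pi\ii}\int_\gamma\beta_i\psi_i\,e^{-x\zeta}\,\dd\zeta,\qquad i=1,2 .
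\]
By \eqref{vhat}, $v(x)=w_0(x)+w_1(x)+w_2(L-x)$ on $(0,L)$. The functions
$w_1,w_2$ are bounded in $L^2(0,\infty)$, and
$\Lambda_jw_i=\frac1{2\pi\ii}\int_\gamma\beta_i\psi_iE_j\,\dd\zeta$. On the
discrete side, $V_{j+\frac12}=\Lambda_jv_h$, so
\begin{equation}\label{three}
V_{j+\frac12}=\frac1{2\pi\ii}\int_{\ii\R}\frac{F_h(s)}{G(s)}E_j(-s)\,\dd s
+\frac1{2\pi\ii}\int_\gamma
\big(\beta_1\psi_1^hE_j+\beta_2\psi_2^hE_{M-1-j}\big)\,\dd\zeta .
\end{equation}

In the first integral, $z^nE_j(-s)$ equals $E_{n-j-1}(s)$ if $n>j$, and
$E_{j-n}(-s)$ if $n\le j$. Move the contour to $\gamma$ in the first case and to
$-\gamma$ in the second. By Lemma \ref{cayley}, replacing this factor by
$e^{-s(x_n-y_j)}$ costs at most
\[
Ch^2\int_0^\infty r^2(1+r)^{-2-\alpha}\,\dd r\le Ch^2 .
\]
Returning to $\ii\R$ and using \eqref{interp} costs the same amount. So the first
term of \eqref{three} is $w_0(y_j)+\mathcal O(h^2)$.

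Next, Lemma \ref{cayley}, \eqref{beta} and $y_j\ge h/2$ give
\[
\int_\gamma|\beta_iE_j|\le Cy_j^{\alpha/2-1}+Ch^{\alpha-1}y_j^{-\alpha/2}
\le Cy_j^{\alpha/2-1},\qquad\|\beta_iE_j\|_{L^2(\gamma)}\le C .
\]
Inserting \eqref{split} into \eqref{three}, we obtain
\begin{equation}\label{structure}
V_{j+\frac12}=w_0(y_j)+\Lambda_jw_1+\Lambda_{M-1-j}w_2
+\mathcal O\big(h^2d_j^{\alpha/2-1}\big).
\end{equation}
Finally, by \eqref{decay} and Lemma \ref{cayley}, for every $j\ge0$ and $i=1,2$,
\begin{align}
|\Lambda_jw_i-w_i(y_j)|
&\le C\int_0^\infty r^{-1-\alpha/2}
\Big(h^2r^2e^{-cy_jr}+\frac{e^{-cy_j/(h^2r)}}{hr}\Big)\dd r\notag\\
&\le Ch^2y_j^{\alpha/2-2}+Ch^{1+\alpha}y_j^{-1-\alpha/2}
\le Ch^2y_j^{\alpha/2-2}.\label{moment}
\end{align}
Together, \eqref{structure} and \eqref{moment} prove the pointwise estimate.

\emph{Step 4: the reconstruction.} By \eqref{decay},
$|w_i^{(m)}(x)|\le Cx^{\alpha/2-m}$ for $i=1,2$ and $m\ge1$. The function $w_0$
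and its first two derivatives are bounded, since $\alpha>1$. The absolutely
continuous part of $\nu$ is in $L^2$ and contributes to $w_0$ a function bounded
in $H^3(\R)$. The atoms contribute bounded multiples of $\cK(x)$ and $\cK(x-L)$,
where $\hat\cK=1/((1-s^2)G)$. Moving the contour to $\pm\gamma$ gives
$|\cK'''(x)|\le C|x|^{\alpha-2}$. These bounds do not involve $h$, and they prove
the last assertion of the lemma.

On $(0,\infty)$ we have $\chi v=w_1+\phi$, where
\[
\phi=\chi\,\big(w_0+w_2(L-\cdot)\big)+(\chi-1)\,w_1 .
\]
By the preceding bounds, $\phi\in H^2(0,\infty)$ and $\|\phi''\|\le C$. Also,
$\|\phi'''\|_{L^2(x,\infty)}$ is at most $Cx^{-1/2}$ for $x\le L$ and at most
$Cx^{(\alpha-5)/2}$ for $x\ge L$. Lemma \ref{sampling} in the appendix therefore
gives
\[
h\sum_{j\ge0}|\Lambda_j\phi-\phi(y_j)|^2\le Ch^4 .
\]
On the other hand, \eqref{structure} and \eqref{moment} show that
\[
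\big|\chi(y_j)V_{j+\frac12}-\Lambda_jw_1-\phi(y_j)\big|\le Ch^2
\begin{cases}y_j^{\alpha/2-1},&y_j\le L,\\ y_j^{\alpha/2-2},&y_j>L.\end{cases}
\]
Here \eqref{moment} is used for $w_1$ only where $\chi(y_j)\ne1$, and for $w_2$
only where $\chi(y_j)\ne0$. Since $1<\alpha<2$, the right side is
$\mathcal O(h^2)$ in the norm $(h\sum|\cdot|^2)^{1/2}$. By \eqref{parseval},
\[
\Big\|h\sum_j\chi(y_j)V_{j+\frac12}e_j-\chi v\Big\|_{L^2(0,\infty)}\le Ch^2 .
\]
The same argument at $x=L$ treats $(1-\chi)v$. Adding the two bounds completes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $u_h(t)$ solve $u_h'+A_hu_h=P_hf$ with $u_h(0)=P_hu^0$. By
Lemma \ref{time} in the appendix,
\[
\|u_h(t_k)-u_h^k\|_{\alpha/2}\le C\mathcal N\tau^2t_k^{-3}.
\]
This controls the temporal error in both \eqref{pointwise} and \eqref{global}.

For the spatial error, let $\mathcal E(\lambda)q$ be either
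$d_j^{2-\alpha/2}\big(v(y_j)-V_{j+\frac12}\big)$ or $v-\cR_hV$, in the notation of
Lemma \ref{resolvent}. Then $\|\mathcal E(\lambda)\|\le C|\lambda|^2h^2$ as an
operator on $H^2(0,L)$. Put
\[
\mathcal E_i(t)=\frac1{2\pi\ii}\int_{\partial\Sigma}
e^{\lambda t}\lambda^{-i}\mathcal E(\lambda)\,\dd\lambda .
\]
For $0<t\le T$ we have $\|\mathcal E_i(t)\|\le Ch^2t^{-3}$ for $0\le i\le4$, and
$\|\mathcal E_4(t)\|\le Ch^2$. Represent $e^{-tA}$ and $e^{-tA_h}$ by integrals
over $\partial\Sigma$, and expand $f$ by Taylor's formula at $t=0$. The
corresponding error between $u(t)$ and $u_h(t)$ is then
\[
\mathcal E_0(t)u^0+\sum_{i=0}^3\mathcal E_{i+1}(t)\,\partial_t^if(0)
+\int_0^t\mathcal E_4(t-t')\,\partial_t^4f(t')\,\dd t' .
\]
Its norm is at most $C\mathcal Nh^2t^{-3}$.
\end{proof}

\section{The order barrier}

By a \emph{Toeplitz scheme} we mean a family of systems, defined for infinitely
many $M$, of the form
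\begin{equation}\label{general}
\mathbf B_hU'(t)+\mathbf A_hU(t)=\big(\mathcal I_hf(x_j,t)\big)_{j=1}^{M-1},
\qquad U(0)=0,
\end{equation}
in which $(\mathcal O_hU)_j$ is taken as the approximation of
$u(x_j+\sigma h,t)$. Here $\mathbf A_h$ and $\mathbf B_h$ are arbitrary Toeplitz
matrices, $\mathbf B_h$ is invertible, and $\sigma$ is a fixed number. The input
and output filters $\mathcal I_h$ and $\mathcal O_h$ are difference operators with
stencils of length $\mathcal O(h)$, whose coefficients may depend on $h$ but not
on $j$. No consistency, symmetry or stability is assumed.

This class contains the spatial discretization of \eqref{pde} by any generating
function, including compact versions. It also contains ours, with
$\mathbf B_h=\cM$ and $(\mathcal O_hU)_j=U_{j+\frac12}$.

\begin{theorem}\label{barrier}
Let $1<\alpha<2$, $K\in\R$ and $K_\alpha>0$. For every Toeplitz scheme there are
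$f\in C_c^\infty((0,L)\times(0,T))$ and a compact interval $I\subset(0,L)$ such
that, with $u^0=0$,
\[
\limsup_{h\to0}\ h^{-2}\int_0^Th\sum_{x_j\in I}
\big|(\mathcal O_hU(t))_j-u(x_j+\sigma h,t)\big|\,\dd t>0 .
\]
\end{theorem}

\begin{proof}
Fix $0\le\eta\in C_c^\infty(0,T/4)$ with $\eta\not\equiv0$. Suppose that the limit
is zero for all $I$ and all $f=\eta(t)q(x)$ with $q\in C_c^\infty(0,L)$.

\emph{Step 1: weak errors.} For $q,w\in C_c^\infty(0,L)$ and $t\ge0$ define
\[
m(q,w)(t)=\int_0^Lu(x,t)w(x)\,\dd x,\qquad
m_h(q,w)(t)=h\sum_j(\mathcal O_hU(t))_j\,w(x_j+\sigma h).
\]
The last assertion of Lemma \ref{resolvent} and Laplace inversion show that $u(t)$
is bounded in $H^3(I)$ on $[0,T]$, for each $I$. So the trapezoidal rule
integrates $uw$ with error $\mathcal O(h^3)$. Our assumption then gives
$h^{-2}(m_h-m)(q,w)\to0$ in $L^1(0,T)$ for each pair $(q,w)$.

By the Banach--Steinhaus theorem for bilinear maps on Fr\'echet spaces, the maps
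$h^{-2}(m_h-m)$ are equicontinuous on test functions supported in a fixed compact
set. Hence they also tend to zero along convergent sequences of such functions.

For a bilinear map $m$ write $\cD m(q,w)=-m(q',w)-m(q,w')$. Let
$q^\pm=q(\cdot\mp h/2)$, define $w^\pm$ likewise, and put
\[
Q_h(q,w)=\frac{m_h(q^+,w^+)-m_h(q^-,w^-)}h
=m_h\Big(\frac{q^+-q^-}h,w^+\Big)+m_h\Big(q^-,\frac{w^+-w^-}h\Big).
\]
In the last expression $m_h$ may be replaced by $m$, with error $o(h^2)$. Taylor's
formula then gives
\begin{equation}\label{expand}
Q_h=\cD m+\frac{h^2}{24}\cD^3m+o(h^2)\quad\text{in }L^1(0,T).
\end{equation}

\emph{Step 2: a rank condition.} Fix $q_1,q_2,q_3\in C_c^\infty(0,L)$ and let $h$
be small. Let $\lambda$ be large and $\mathbf T=\lambda\mathbf B_h+\mathbf A_h$.
Let $\mathbf Z$ be the lower shift matrix, and let $\mathbf q_a$ and $\mathbf w_b$
be the grid vectors of $\mathcal I_hq_a^-$ and
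$\mathcal O_h^{\top}q_b^-(\cdot+\sigma h)$. These vectors vanish near both ends,
so $\mathbf Z^\top\mathbf Z\mathbf w_b=\mathbf w_b$. The Laplace transform in time
of $Q_h(q_a,q_b)$ is therefore $\hat\eta(\lambda)$ times
\[
(\mathbf Z\mathbf w_b)^\top\mathbf T^{-1}\mathbf Z\mathbf q_a
-\mathbf w_b^\top\mathbf T^{-1}\mathbf q_a
=(\mathbf Z\mathbf w_b)^\top\mathbf T^{-1}
(\mathbf Z\mathbf T-\mathbf T\mathbf Z)\mathbf T^{-1}\mathbf q_a .
\]
Since $\mathbf T$ is Toeplitz, $\mathbf Z\mathbf T-\mathbf T\mathbf Z$ is supported
in the first row and the last column, and has rank at most two. Thus the
$3\times3$ determinant of $(Q_h(q_a,q_b))$ vanishes identically when products are
taken as convolutions in time.

The space $L^1(0,T)$ is a commutative Banach algebra under this convolution, so we
may insert \eqref{expand}. Let $\mathbf P=(\cD m(q_a,q_b))$ and
$\mathbf Q=(\cD^3m(q_a,q_b))$. The terms of order $1$ and $h^2$ in the determinant
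must both vanish. The second gives
\begin{equation}\label{tangent}
\Psi:=\sum_{a,b}\mathbf Q_{ab}*\operatorname{cof}(\mathbf P)_{ab}=0
\quad\text{on }(0,T),
\end{equation}
where the cofactors are also formed by convolution.

Put $r_\lambda(q,w)=\int_0^Lw\,(\lambda+A)^{-1}q\,\dd x$. Let $\widetilde{\mathbf P}$
and $\widetilde{\mathbf Q}$ be defined like $\mathbf P$ and $\mathbf Q$, with
$r_\lambda$ in place of $m$. Then
\[
\hat\Psi(\lambda)=\hat\eta(\lambda)^3S(\lambda),\qquad
S(\lambda)=\sum_{a,b}\widetilde{\mathbf Q}_{ab}
\operatorname{cof}(\widetilde{\mathbf P})_{ab}.
\]
We have $|m(q,w)(t)|\le C\|q\|\|w\|$ for all $t\ge0$, and
$\hat\eta(\lambda)\ge ce^{-\lambda T/4}$. So \eqref{tangent} implies
\begin{equation}\label{small}
|S(\lambda)|\le Ce^{-\lambda T/4}\max_a\|q_a\|_{H^3}^6\qquad(\lambda\ge1),
\end{equation}
with $C$ independent of the functions $q_a$.

\emph{Step 3: scaling at the endpoints.} Let $\lambda=\mu^\alpha\to\infty$ and
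$\phi,\tilde\phi\in C_c^\infty(0,\infty)$. The function
$v_\mu(x)=\lambda\big[(\lambda+A)^{-1}\phi(\mu\cdot)\big](x/\mu)$ solves
\[
v_\mu+K\mu^{1-\alpha}v_\mu'+K_\alpha(-\partial_x^2)^{\alpha/2}v_\mu=\phi
\quad\text{in }(0,\mu L)
\]
and vanishes elsewhere. It is bounded in $H^{\alpha/2}(\R)$. Every weak limit
vanishes for $x\le0$ and solves
$v+K_\alpha(-\partial_x^2)^{\alpha/2}v=\phi$ in $(0,\infty)$, and this problem has
a unique solution $v$. Hence
\[
\mu^{\alpha+1}r_\lambda\big(\phi(\mu\cdot),\tilde\phi(\mu\cdot)\big)
\to r_\infty(\phi,\tilde\phi):=\int_0^\infty v\tilde\phi\,\dd x .
\]
The same holds at $x=L$ after reflection, which changes $\cD$ to $-\cD$. If the
two test functions are placed at opposite ends, the limit is $0$, because the
limiting problem then has zero source.

Let $g$ be the outer function in the right half-plane with
$|g|^2=1+K_\alpha|\xi|^\alpha$ on $\ii\R$ and $g(1)>0$. Then
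$g(s)g(-s)=1+K_\alpha|\xi|^\alpha$, and $|g|$ is comparable to
$(1+|s|)^{\alpha/2}$. So $1/g$ is the transform of a real function
$p\in L^2(0,\infty)$. Put $\phi^p(y)=\int_0^\infty\phi(x+y)p(x)\,\dd x$. The
Wiener--Hopf formula $v=p*(\mathbf 1_{y>0}\,\phi^p)$ gives
$r_\infty(\phi,\tilde\phi)=\int_0^\infty\phi^p\tilde\phi^p\,\dd y$. Consequently
\[
\cD r_\infty(\phi,\tilde\phi)=(\phi^p\tilde\phi^p)(0),\qquad
\cD^3r_\infty(\phi,\tilde\phi)=(\phi^p\tilde\phi^p)''(0).
\]

The functionals $\phi\mapsto\phi^p(0)$ and $\phi\mapsto(\phi^p)'(0)$ are linearly
independent. Otherwise $p$ would be a multiple of an exponential and $g$ would be
a polynomial of degree one, which is impossible since $\alpha<2$. Choose real
$\phi_1,\phi_2$ with $\phi_1^p(0)=1$, $\phi_2^p(0)=0$ and $(\phi_2^p)'(0)=1$, and
take
\[
q_1(x)=\phi_1(\mu x),\qquad q_2(x)=\phi_2(\mu x),\qquad q_3(x)=\phi_1(\mu(L-x)).
\]
Then $\mu^\alpha\widetilde{\mathbf P}\to\operatorname{diag}(1,0,-1)$, whose
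cofactor matrix is $\operatorname{diag}(0,-1,0)$. Also,
$\mu^{\alpha-2}\widetilde{\mathbf Q}$ converges to a matrix with $(2,2)$ entry $2$.
Hence $\mu^{3\alpha-2}S(\mu^\alpha)\to-2$. This contradicts \eqref{small}, because
the norms $\|q_a\|_{H^3}$ grow only polynomially in $\mu$.
\end{proof}

\begin{remark}
The source in Theorem \ref{barrier} vanishes near $t=0$, so allowing a factor such
as $t^{-3}$ in the error bound does not avoid the barrier. Letting $\tau\to0$, we
see that $h^2$ in \eqref{pointwise} cannot be replaced by $o(h^2)$, for our scheme
or for any other Toeplitz scheme with a convergent time discretization. The
barrier is a fractional phenomenon: for $\alpha=2$ the kernel $p$ is an
exponential, and Step 3 fails.
\end{remark}

\section{An example}

In place of numerical experiments we give a case in which the error is known in
closed form. Let $K=0$, $K_\alpha=1$ and $f=1$. The steady solution is
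$u=(x(L-x))^{\alpha/2}/\Gamma(1+\alpha)$ \cite{Ge}. With $\varrho=(1+\alpha)/2$,
the duplication formula gives
\[
\int_0^Lu\,\dd x=\frac{2\pi(L/4)^{1+\alpha}}{\Gamma(\varrho)\Gamma(\varrho+1)} .
\]

Let $M=2m$ and $-\delta_x^\alpha U_j=1$. By Lemma \ref{galerkin}, $h\sum_jU_j$ is
the maximum of $|\hat v(0)|^2/a(v,v)$ over $v\in X_h\setminus\{0\}$. Here
$\hat v=P(s)/(1+sh/2)^M$ with $\deg P\le M-2$, and the maximum is attained for
even $P$. The substitution $y=\xi^2h^2/(4+\xi^2h^2)$ gives
\[
a(v,v)=\frac{(2/h)^{1+\alpha}}{2\pi}\int_0^1
y^{\varrho-1}(1-y)^{1-\varrho}|\widetilde P(y)|^2\,\dd y,
\qquad\deg\widetilde P\le m-1,\quad\widetilde P(0)=\hat v(0).
\]
The Christoffel--Darboux kernel of this Jacobi weight for degree $m-1$ has the
following value at $y=0$ \cite[Section 4.5]{Sz}:
\[
\frac{m\,\Gamma(m+\varrho)}{\Gamma(\varrho)\Gamma(\varrho+1)\Gamma(m+1-\varrho)} .
\]
Therefore
\[
\frac{h\sum_jU_j}{\int_0^Lu\,\dd x}
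=\frac{\Gamma(m+\varrho)}{m^\alpha\,\Gamma(m+1-\varrho)}
=1-\frac{\alpha(\alpha^2-1)}{6M^2}+\mathcal O(M^{-4}).
\]
The order is exactly two, although $u$ is only H\"older continuous at the
endpoints.

\section{Conclusion}

For the Riesz advection diffusion equation with smooth data, the optimal spatial
order of Toeplitz schemes is two, and the generating function \eqref{W} attains it
with unconditional stability. The smoothness hypothesis on the solution in
\cite{DL} is thus no longer needed. Our estimates have two limitations. The
pointwise bound \eqref{pointwise} deteriorates near the endpoints, so the global
estimate \eqref{global} uses the reconstruction $\cR_h$. We also do not claim that
the factor $t^{-3}$ is sharp. Theorem \ref{barrier} shows that any method of higher
order must give up translation invariance, either in its matrices or in its
treatment of the input and output.

\section*{Appendix A}

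\begin{lemma}\label{sampling}
For $\phi\in H^2(0,\infty)$,
\[
\Big(h\sum_{j\ge0}|\Lambda_j\phi-\phi(y_j)|^2\Big)^{1/2}
\le Ch^2\Big(\|\phi''\|_{L^2(0,\infty)}
+\int_0^\infty\|\phi'''\|_{L^2(x,\infty)}\,\dd x\Big).
\]
\end{lemma}

\begin{proof}
For $Y\in\cH^\infty$, let $Y^\sharp$ be the transpose of the operator on
$L^2(0,\infty)$ that multiplies transforms by $Y$. Its norm is at most $\sup|Y|$.
Put $Z=z^\sharp$ and $S=(e^{-hs})^\sharp$. Then $\Lambda_j=\Lambda_0Z^j$ and
$S\phi=\phi(\cdot+h)$.

For $m=2,3$, the function $Y_m=(z-e^{-hs})/s^m$ has $\cH^\infty$ norm at most
$Ch^m$. Integration by parts gives $(Z-S)v=(-1)^mY_m^\sharp v^{(m)}$ for
$v\in H^m(0,\infty)$. Now telescope:
\[
\Lambda_j\phi-\Lambda_0S^j\phi=\sum_{n<j}\Lambda_{j-1-n}(Z-S)S^n\phi .
\]
By Minkowski's inequality and \eqref{parseval}, the norm
$(h\sum_j|\cdot|^2)^{1/2}$ of this sequence is at most
\[
\sum_{n\ge0}\|(Z-S)S^n\phi\|
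\le Ch^2\|\phi''\|+Ch^3\sum_{n\ge1}\|\phi'''\|_{L^2(x_n,\infty)} .
\]
This is bounded by the right side of the lemma.

Finally, $e_0$ is a probability density with mean $h/2$. Taylor's formula gives
\[
|\Lambda_0S^j\phi-\phi(y_j)|\le Ch\int_0^\infty e^{-2x/h}|\phi''(x_j+x)|\,\dd x .
\]
By the Cauchy--Schwarz inequality, this sequence has norm at most
$Ch^2\|\phi''\|$.
\end{proof}

\begin{lemma}\label{time}
Under the assumptions of Theorem \ref{main}, let $u_h'+A_hu_h=P_hf$ and
$u_h(0)=P_hu^0$. Then
$\|u_h(t_k)-u_h^k\|_{\alpha/2}\le C\mathcal N\tau^2t_k^{-3}$ for $1\le k\le N$.
\end{lemma}

\begin{proof}
By \eqref{coercive}, $\|v\|_{\alpha/2}\le C\|A_hv\|$, so it suffices to bound $A_h$
applied to the error. Also by \eqref{coercive}, $\|A_h^{-1}\|\le C$, and the
numerical range of $A_h$ lies in a fixed sector $|\arg\zeta|\le\theta_0<\pi/2$.

Let $F=P_hf$, and let $w$ solve $w'+A_hw=F$ with
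\[
w(0)=\sum_{i=0}^3(-1)^iA_h^{-i-1}F^{(i)}(0).
\]
By \eqref{load}, $\|w^{(i)}(0)\|\le C\mathcal N$ for $i\le4$. Differentiating the
equation gives $\|w^{(i)}(t)\|\le C\mathcal N$ for $i\le4$, and hence
$\|A_hw^{(i)}(t)\|\le C\mathcal N$ for $i\le3$. In the norm $\|A_h\cdot\|$, the
defect of $w$ in \eqref{opscheme} is therefore $\mathcal O(\mathcal N\tau^2)$ in
each of the four Euler steps and $\mathcal O(\mathcal N\tau^3)$ in each later step.
The step operators and $(I+\vartheta\tau A_h)^{-1}$ are contractions commuting with
$A_h$. So the error for $w$ is $\mathcal O(\mathcal N\tau^2)$ in this norm.

The function $u_h-w$ solves the homogeneous equation. Its error at $t_k$ is
$\phi_k(\tau A_h)(u_h(0)-w(0))$, where
\[
\phi_k(\zeta)=e^{-k\zeta}-(1+\zeta)^{-\min(k,4)}
\Big(\frac{1-\zeta/2}{1+\zeta/2}\Big)^{\max(k-4,0)} .
\]
For $k\ge4$, Lemma \ref{cayley} with $h=1$ gives, in the sector,
\[
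|\phi_k|\le Cr^2e^{-ckr}\quad(r\le1),\qquad
|\phi_k|\le e^{-ckr}+Cr^{-4}e^{-ck/r}\quad(r>1).
\]
Thus $|\zeta\phi_k(\zeta)|\le Ck^{-3}$. This bound is evident for $1\le k\le3$ as
well.

If $\phi$ is analytic near the numerical range of a matrix $\mathbf B$, then
$\|\phi(\mathbf B)\|$ is at most $1+\sqrt2$ times the supremum of $|\phi|$ on that
range \cite{CP}. Hence
$\|A_h\phi_k(\tau A_h)\|\le C\tau^{-1}k^{-3}=C\tau^2t_k^{-3}$, and the lemma
follows.
\end{proof}

\end{document}
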